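\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sfp}{\mathsf p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tc}{\,|\,}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\trel}{T_{\rm rel}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\ent}{Ent}

\begin{document}

\title[Dynamics of a pinned $(1+d)$-dimensional polymer]{Mixing time of a directed $(1+d)$-dimensional polymer with pinning}
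\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat-bath dynamics of a directed $(1+d)$-dimensional lattice path of length $L$ which receives a weight $\lambda$ for each contact with a defect line. We prove that the mixing time is $O(L^2\log L)$ for every $d\ge2$ and every $\lambda>0$, as conjectured by Caputo and Sohier. Below the localization threshold the relaxation time is of order $L^2$, so the slowdown known for $d=1$ is absent. A different slowdown occurs at the threshold when $d\ge5$: both times are then of order $L^2\log L$, and there is no cutoff. The proofs use no monotonicity. They combine explicit flows for the free bridge with a bound on mixing times that counts the slow level sets of a Green function.
\end{abstract}

\maketitle

\section{Introduction}
Fix an even integer $L$, and let $\Omega_L$ be the set of nearest neighbor paths $\eta=(\eta_0,\dots,\eta_L)$ in $\Z^d$ with both ends at the origin $o$. The graph of $\eta$ is a directed polymer in $1+d$ dimensions. The pinning model with parameter $\lambda>0$ is the probability measure
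\[
\mu(\eta)\propto\lambda^{N(\eta)},\qquad N(\eta)=\#\{0<x<L:\ \eta_x=o\}.
\]
Let $1/\lambda_c$ be the return probability of simple random walk on $\Z^d$, so that $\lambda_c=1$ for $d\le2$ and $\lambda_c>1$ for $d\ge3$. The polymer is delocalized for $\lambda<\lambda_c$ and localized for $\lambda>\lambda_c$, and the transition is of first order exactly when $d\ge5$; see \cite{G}.

In the heat-bath dynamics each $\eta_x$ is resampled at rate one from its conditional law. The generator and the Dirichlet form are
\[
\cL f=\sum_{x=1}^{L-1}\big(\mu[f\tc\eta_y,\,y\ne x]-f\big),\qquad \cE(f,g)=-\mu[f\cL g],\qquad\cE(f)=\cE(f,f).
\]
We are interested in the relaxation time and the mixing time,
\[
\trel=\sup_f\frac{\var_\mu f}{\cE(f)},\qquad
\tmix=\inf\Big\{t:\ \max_{\eta}\|e^{t\cL}(\eta,\cdot)-\mu\|_{\rm TV}\le\tfrac14\Big\}.
\]

For $d=1$ the dynamics is monotone, and much is known. If $\lambda=1$ it is the simple exclusion process, for which Wilson \cite{W} proved $\tmix\asymp L^2\log L$ and Lacoin \cite{La} proved cutoff. Caputo, Martinelli and Toninelli \cite{CMT} showed that $\tmix=O(L^2\log L)$ for $\lambda>1$, whereas for $\lambda<1$ the relaxation time is at least $L^{5/2}$ up to logarithms. This slowdown was analyzed in \cite{CLMST}. For the repulsive model above a wall, Yang \cite{Y} proved cutoff.

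For $d\ge2$, Caputo and Sohier \cite{CS} treated the free case $\lambda=1$. They proved the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
\ent_\mu(f^2)\le CL^2\cE(f)
\end{equation}
and the estimate $\tmix\asymp L^2\log L$. They conjectured that the slowdown is special to $d=1$, and that $\tmix=O(L^2\log L)$ for all $\lambda>0$ when $d\ge2$. We know of no progress on this question for any $\lambda\ne1$. Our main result settles it.

\begin{theorem}\label{main}
For every $d\ge2$ and $\lambda>0$ there is a constant $C$ such that, for all $L$,
\[
\tmix\le CL^2\log L.
\]
\end{theorem}

The relaxation time is diffusive below $\lambda_c$, but not always at $\lambda_c$.

\begin{theorem}\label{mainrel}
Let $d\ge2$. The following hold with constants depending on $d$ and $\lambda$.
\begin{enumerate}
\item If $\lambda<\lambda_c$, or if $\lambda=\lambda_c$ and $d\le3$, then $\trel\asymp L^2$.
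\item If $\lambda>\lambda_c$, then \eqref{lsi} holds. In particular $\trel\le CL^2$.
\item If $\lambda=\lambda_c$ and $d\ge5$, then $\trel\asymp\tmix\asymp L^2\log L$, and there is no cutoff.
\end{enumerate}
\end{theorem}

Part (3) shows that \eqref{lsi} fails in general, so the conjecture cannot be proved by extending that inequality. In that case Theorem \ref{main} asks us to pass from $\trel$ to $\tmix$ with the loss of only a constant.

There are two main difficulties. For $\lambda<1$ the increments are not exchangeable and, when $d=2$, $\mu$ is asymptotically singular with respect to the free measure. We average over mesoscopic cells and then use a martingale and a flow that belong to the \emph{free} measure. At $\lambda_c$, a macroscopic excursion can be both improbable and slow to disappear. We show that the logarithm of the measure of any set where the chain lingers is close to a small multiple of the entropic cost of one excursion. There are few such values, and this bounds the mixing time. Section \ref{over} gives an outline, and the lower bounds are proved in Section \ref{lower}.

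We borrow several tools: the martingale decomposition of Lu and Yau \cite{LY}, the expansion of an attractive potential over pinned sites (as in \cite{BV}), the bisection method of \cite{CMRT}, and the equivalence between mixing and hitting times \cite{O,PS}. Summing over level sets of a potential is also a known device, see \cite{BK}, and is related to the spectral profile \cite{GMT}. Our point is that most levels can be skipped.

Some questions remain open. We do not determine the order of $\trel$ at $\lambda_c$ for $d=4$. For $\lambda<\lambda_c$, $\lambda\neq1$, we expect $\tmix\asymp L^2\log L$, but our lower bound is only $cL^2$. For $\lambda>\lambda_c$ we expect $\tmix\asymp L^2$.

\section{Proof of the upper bounds}

\subsection{Bridges and marks}
The constants $c,C>0$ depend only on $d,\lambda$ and may change from line to line. We may assume that $L$ is large.

A \emph{free bridge} of length $m$ is the uniform measure $\bP$ on the paths of $m$ steps from $a$ to $b$. Its \emph{slope} is $v=(b-a)/m$, and it is a \emph{loop} if $a=b=o$. The \emph{pinned bridge} is $\lambda^N\bP/z$, where $N$ counts interior zeros and $z=\bP[\lambda^N]$. The estimates on bridges that we need are in the appendix. We put
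\[
|\nabla_xf|^2(\eta)=\sum_{\eta'}(f(\eta')-f(\eta))^2,\qquad\Gamma f=\sum_x|\nabla_xf|^2,
\]
where $\eta'$ runs over the \emph{$x$-fiber} of $\eta$, that is, over the at most $2d$ paths equal to $\eta$ off $x$. We write $\Gamma_I$ if $x$ is restricted to the interior of an interval $I$. Clearly $\cE(f)\asymp\mu[\Gamma f]$.

We use freely that variance and entropy tensorize, that $\Gamma f$ and $\Gamma\sqrt f$ are convex in $f$, and that $\var\sqrt f$ decreases when $f$ is replaced by a conditional expectation. For a probability density $f$ with respect to any probability $\pi$,
\begin{equation}\label{elem}
\pi[(\sqrt f-1)^2]\le2\var_\pi\sqrt f,\qquad\ent_\pi f\le C(1+\log\|f\|_\infty)\var_\pi\sqrt f .
\end{equation}
The second bound follows from the first and $t\log t-t+1\le C(1+\log_+t)(\sqrt t-1)^2$.

Suppose now that $\lambda>1$, and write $\beta=\lambda-1$ and $L=2n$. Mark each $0<x<n$ with $\eta_{2x}=o$ independently with probability $\beta/\lambda$. Let $A$ consist of the marks together with $0$ and $n$, and let $\mu$ also denote the joint law of $(\eta,A)$. A pair $(g,h)$ of consecutive points of $A$ is a \emph{gap}. Given $A$, the pieces of $\eta$ in the gaps are independent free loops. Let $p_k\asymp k^{-d/2}$ be the probability that simple random walk is back at $o$ at time $2k$. Then
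\[
\mu(A)=\frac1{u_n}\prod_{\text{gaps }(g,h)}\beta p_{h-g},\qquad\text{where }u_0=1,\quad u_h=\sum_{0\le g<h}u_g\,\beta p_{h-g}.
\]
We set $u_k=0$ for $k<0$. The probability that $(g,h)$ is a gap is
\[
\pi(g,h)=u_g\,\beta p_{h-g}\,u_{n-h}/u_n .
\]
If $1<\lambda<\lambda_c$, then $u_k\asymp p_k$ \cite[Theorem 2.2]{G}. If $\lambda=\lambda_c>1$, then $u$ is log-convex and decreasing, and
\begin{equation}\label{ucrit}
u_k\asymp\frac1{M_k},\qquad M_k:=\sum_{j=1}^kjp_j\asymp
\begin{cases}\sqrt k&d=3,\\ \log(2k)&d=4,\\ 1&d\ge5.\end{cases}
\end{equation}
Indeed, for $k\ge1$, $u_k$ is $\beta/\lambda$ times a diagonal entry of the $2k$-th power of the symmetric transfer matrix, and $u_0\ge\beta/\lambda$. So $u$ is log-convex. At $\lambda_c$ we have $\sum_{k\geq1}\beta p_k=1$, so $u$ is bounded and hence decreasing. Karamata's Tauberian theorem then gives \eqref{ucrit}.

\subsection{Overview of the proof}\label{over}
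The case $\lambda=1$ is in \cite{CS}. For the other cases we first prove three functional inequalities. Set $\kappa_m=1$ if $d=3$ and $\kappa_m=\log(2m)$ if $d\ge4$.

\begin{theorem}\label{rep}
If $\lambda<1$, every pinned bridge $\mu$ of length $n$, with arbitrary endpoints, satisfies $\var_\mu f\le Cn^2\mu[\Gamma f]$.
\end{theorem}

\begin{theorem}\label{att}
If $1<\lambda<\lambda_c$, then $\trel\le CL^2$. If $\lambda=\lambda_c>1$, then $\trel\le C\kappa_LL^2$.
\end{theorem}

\begin{theorem}\label{loc}
If $\lambda>\lambda_c$, then \eqref{lsi} holds.
\end{theorem}

These give the upper bounds on $\trel$ in Theorem \ref{mainrel}. Since $\min\mu\ge e^{-CL}$, \eqref{lsi} implies Theorem \ref{main} for $\lambda>\lambda_c$ \cite{DS}. For $\lambda\le\lambda_c$ we need three more steps. Put
\[
T=L^2\log L,\qquad R=C_0\sqrt{L\log L},\qquad\Omega'=\{\eta:\ \max_x|\eta_x|\le R\}.
\]

\begin{prop}\label{height}
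If $C_0$ is large, then from any initial state the chain stays in $\Omega'$ throughout $[C_0T,L^3]$ with probability at least $0.9$.
\end{prop}

\begin{defi}
An integer $j\ge0$ is \emph{$s$-slow} if there is a function $\psi:\Omega_L\to[0,1]$, vanishing outside $\Omega'$, such that
\[
\mu(\psi>0)\le\min\{\tfrac34,se^{-j}\},\qquad\mu[\psi^2]\ge e^{-j}/s,\qquad\cE(\psi)\le\frac sT\,\mu[\psi^2].
\]
The number of $s$-slow integers is denoted by $\cN(s)$.
\end{defi}

\begin{prop}\label{levels}
Suppose that $\trel\le CT$. If $D\subset\Omega'$ and $\mu(D)\le3/4$, then from any initial state the mean exit time from $D$ is at most
\begin{equation}\label{levelsum}
CT\Big(1+\sum_{s\in\{2,4,8,\dots\},\ s\le L}\frac{\cN(s)}s\Big).
\end{equation}
\end{prop}

\begin{prop}\label{count}
Let $2\le s\le L$ and $J=s/\log L$. Then
\[
\cN(s)\le C\times\begin{cases}
J^{2/3}\log L&\text{if }\lambda<1,\\
J^{1/3}\log L+J&\text{if }1<\lambda<\lambda_c,\\
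\min\{s^{2/3}(\log s+J),\ s^{1/3}\log L+J\}&\text{if }\lambda=\lambda_c>1.
\end{cases}
\]
\end{prop}

Let us deduce Theorem \ref{main}. A function supported on a set of measure at most $3/4$ has $\var\psi\ge\mu[\psi^2]/4$. Hence
\begin{equation}\label{noslow}
\cN(s)=0\quad\text{unless}\quad s\ge T/(4\trel).
\end{equation}
In the first two cases of Proposition \ref{count} only $J\ge c$ contributes, and $\cN(s)/s\le C(J^{-1/3}+1/\log L)$. So the sum in \eqref{levelsum} is bounded. In the third case it is bounded too: use the first term of the minimum for $s\le(\log L)^{3/2}$ and the second for larger $s$.

Now let $\mu(B)\ge1/4$ and $D=\Omega'\setminus B$. By Propositions \ref{height} and \ref{levels}, from any state the chain hits $B$ by time $CT$ with probability at least $1/3$. The mean hitting time of $B$ is therefore at most $CT$. For a finite irreducible reversible chain in continuous time, $\tmix$ is at most a universal constant times the largest mean hitting time of a set of measure at least $1/4$ \cite[Theorem 2]{O}. Theorem \ref{main} follows. The rest of this section proves the six statements above.

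\subsection{A flow for the free bridge}
Let $\bP$ be a free bridge on $[0,m]$ with slope $v$. For a unit vector $e\in\Z^d$, let $\phi^e_x$ be the indicator of $\eta_x-\eta_{x-1}=e$, and let $\rho_e=\bP[\phi_1^e]$.

\begin{lem}\label{flow}
One can write $\phi^e_1-\rho_e=\sum_{x=1}^{m-1}\theta_x$, where $|\theta_x|\le C$ and $\theta_x$ sums to zero on every $x$-fiber. For $1\le\ell\le\min\{x,m-x\}$, the function $\bar\theta=\bP[\theta_x\tc\eta_y:\ y=x\text{ or }|y-x|\ge\ell]$ satisfies
\begin{equation}\label{smooth}
\bP[\bar\theta^2]\le C\rho_e/\ell,\qquad\bP[\bar\theta^4]\le C/\ell^2 .
\end{equation}
Moreover $\rho_e\ge(1-|v|_1)^2/(2d)^2$, and $\rho_e\ge(dm)^{-2}$ whenever $\rho_e>0$.
\end{lem}

\begin{proof}
By symmetry, assume that $b-a$ has nonnegative coordinates. Let $k_i$ and $n_i$ be the numbers of steps $-e_i$ and $e_i$. Both $n_i-k_i\ge0$ and $\sum_ik_i=m(1-|v|_1)/2$ are fixed, and the law of $k=(k_i)$ is proportional to $\prod_i(k_i!\,n_i!)^{-1}$. It follows that $\bP[k_in_i]$ does not depend on $i$. Hence $m\bP[k_i]\ge\bP[k_in_i]\ge(\sum_jk_j/d)^2$, which gives the last two claims (if $\sum_jk_j=0$, then $m\rho_e$ is an integer).

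The law of $k$ is reversible for the chain that jumps to $k^{ij}=k-\delta_i+\delta_j$, $j\neq i$, at rate
\[
r_{ij}(k)=\frac{k_in_i}{n_i+n_j+1}\le k_i .
\]
This rate increases with $k_i$ and decreases with $k_j$. Start two copies at $k+\delta_i$ and $k+\delta_j$, and let them make equal jumps at the largest possible rate. They then never differ by more than one move, and they merge at rate
\[
\frac{(k_i+n_i+1)+(k_j+n_j+1)}{n_i+n_j+2}\ge1 .
\]
So the semigroup contracts Lipschitz constants by $e^{-t}$, and the spectral gap is at least one. Let $N_e=\sum_x\phi_x^e$, and let $h$ solve $\sum_{i\neq j}r_{ij}(k)(h(k)-h(k^{ij}))=N_e/m-\rho_e$. Then $h$ is $1/m$-Lipschitz. Put
\[
g_i(k)=\frac m{k_i}\sum_{j\ne i}r_{ij}(k)\big(h(k)-h(k^{ij})\big),
\]
with $g_i=0$ if $k_i=0$. We have $|g_i|\le d$ and $\sum_ig_ik_i/m=N_e/m-\rho_e$. Using the spectral gap twice,
\begin{equation}\label{gi}
\bP[g_i^2k_i/m]\le Cm\sum_{j\neq i}\bP\big[r_{ij}(h(k)-h(k^{ij}))^2\big]\le C\var(N_e)/m\le C\rho_e .
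\end{equation}
Define
\[
\theta_x=\Big(1-\frac xm\Big)(\phi^e_x-\phi^e_{x+1})+\sum_{i:\,k_i>0}g_i(k)\,c^i_x\,(\phi_x^{-e_i}-\phi_{x+1}^{-e_i}),\qquad c_x^i=\frac xm-\frac1{n_i}\sum_{y\le x}\phi_y^{e_i}.
\]
Since $c_0^i=c_m^i=0$, summation by parts gives $\sum_x\theta_x=\phi_1^e-N_e/m+\sum_ig_ik_i/m=\phi_1^e-\rho_e$.

On a fiber with $\eta_{x-1}\ne\eta_{x+1}$, exchanging the two steps changes the sign of $\theta_x$. On a fiber with $\eta_{x-1}=\eta_{x+1}$, let $k^\circ,n^\circ$ count the other $m-2$ steps. The two paths in direction $i$ contribute $g_i(k^\circ+\delta_i)/(n_i^\circ+1)$. So the sum over the fiber is
\[
m\sum_{i\ne j}\frac{h(k^\circ+\delta_i)-h(k^\circ+\delta_j)}{n_i^\circ+n_j^\circ+2}=0 .
\]

Finally, average $\theta_x$ over the permutations of the $\ell$ steps before $x$ and of the $\ell$ steps after $x$. This changes none of $\bar\theta$, $k$, $c_x^i$, and it replaces each $\phi^{e'}_x-\phi^{e'}_{x+1}$ by $\ell^{-1}\sum_{s=1}^\ell(\phi^{e'}_{x+1-s}-\phi^{e'}_{x+s})$. Given $k$, these summands have independent symmetric signs, by exchangeability. So the conditional second and fourth moments are at most $2N_{e'}/(m\ell)$ and $3/\ell^2$. Together with \eqref{gi} this proves \eqref{smooth}.
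\end{proof}

Taking $\ell=1$ gives $\bP[\theta_x^2]\le C\rho_e$. Therefore
\[
\var\big(\bP[f\tc\eta_1]\big)=\sum_{e:\,\rho_e>0}\frac{\cov(f,\phi_1^e)^2}{\rho_e}\le C\Big(\sum_x\bP[|\nabla_xf|^2]^{1/2}\Big)^2 .
\]
Revealing the steps one at a time, we obtain for any free bridge and any weights $c_x>0$
\begin{equation}\label{freeP}
\var_\bP f\le Cm\Big(\sum_xc_x^{-1}\Big)\sum_xc_x\,\bP[|\nabla_xf|^2].
\end{equation}

\subsection{Proof of Theorem \ref{rep}}
Let $\gamma(n)$ be the best constant in $\var_\mu f\le\gamma\,\mu[\Gamma f]$ over all pinned bridges of length at most $n$. It is finite by \eqref{freeP}. Fix a pinned bridge $\mu$ on $[0,n]$, with $n$ large, and let $\bP$ be the corresponding free bridge. Put
\[
K=\lceil(\log n)^{200}\rceil,\quad\ell=n/K,\quad x_j=\lfloor j\ell\rfloor,\quad y_j=\eta_{x_j},\quad\Lambda=(\log n)^{20}\gamma(3\ell).
\]
Let $\cG$ be generated by all the $y_i$, and $\cG_j$ by the $y_i$ with $i\ne j$. Let $N_j$ count the zeros in the \emph{cell} $(x_{j-1},x_j]$, and set
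\[
z_j=\bP[\lambda^{N_j}\tc\cG],\qquad w_j=z_jz_{j+1},\qquad W=\prod_jz_j .
\]
By Lemma \ref{zlow}(a), $(\log n)^{-5/2}\le z_j\le1$. On $\cG$ the density of $\mu$ with respect to $\bP$ is $W/\bP[W]$. With $F=\mu[f\tc\cG]$, tensorization gives
\begin{equation}\label{split}
\var_\mu f\le\gamma(3\ell)\mu[\Gamma f]+\var_\mu F .
\end{equation}
Let $B_j=[x_{j-1},x_{j+1}]$ and $E_j=\mu[\Gamma_{B_j}f\tc\cG]$. Call $j$ \emph{near} if the segment from $y_{j-1}$ to $y_{j+1}$ passes within distance $\sqrt\ell\log n$ of $o$. The unknown constant $\Lambda$ matters essentially only at near indices.

\begin{lem}\label{onepoint}
We have $\var_\bP(F\tc\cG_j)\le\Lambda\bP[w_j^2E_j\tc\cG_j]$. If $\psi$ is $\cG$-measurable, $|\psi|\le C$ and $\bP[\psi\tc\cG_j]=0$, then
\[
\bP[F\psi\tc\cG_j]^2\le R_j\big(\bP[\psi^2\tc\cG_j]+n^{-10}\big)\bP[w_j^2E_j\tc\cG_j],\qquad R_j=C\ell^2+\Lambda/n+\Lambda\ind_{j\text{ near}} .
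\]
\end{lem}

\begin{proof}
Condition on $\cG_j$. By convexity we may average $f$ over the other cells, and so assume that it depends only on the path in $B_j$. Let $\bQ$ have density $q=\lambda^{N_j+N_{j+1}}/w_j$ with respect to the free bridge $\bP$ on $B_j$. Under $\bQ$ the point $y_j$ has its free law and the two cells are pinned bridges. Thus $\bP[F\psi]=\bQ[f\psi]$, and $\mathsf E:=\bP[w_j^2E_j]=\bQ[w_j^2\Gamma f]$. The density of $\bQ$ with respect to the pinned bridge on $B_j$ lies between $(\log n)^{-5}$ and $(\log n)^5$. Hence
\[
\var_\bP F\le\var_\bQ f\le\Lambda\mathsf E .
\]
This proves the first claim, and also the second if $j$ is near.

Suppose that $j$ is not near, and assume $\bQ[f]=0$. Let $\cL_1$ be the free generator on $B_j$, let $h=\int_0^\infty e^{t\cL_1}\psi\,dt$, and put $\vartheta_x=h-\bP[h\tc\eta_y,y\ne x]$. Then $\psi=\sum_x\vartheta_x$. By \eqref{freeP}, and since there are at most $(2d)^{3\ell}$ paths,
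\[
\sum_x\bP[\vartheta_x^2]\le C\ell^2\bP[\psi^2],\qquad|\vartheta_x|\le C\ell^3 .
\]
By \eqref{hoeff} the path meets $o$ with probability at most $e^{-c\log^2n}$. So, by Markov's inequality, outside a set of $\bP$-probability $n^{-100}$ it avoids $o$ and has $w_j\ge1-n^{-50}$. Let $O_x$ be the union of the $x$-fibers all of whose paths have these two properties. Then $\bP(O_x^c)\le2dn^{-100}$, and $1\le q\le1+2n^{-50}$ on $O_x$. Since $\vartheta_x$ sums to zero on each fiber and $q\le(\log n)^5$,
\[
|\bQ[f\psi]|\le\sum_x\big|\bP[f\vartheta_x\ind_{O_x}]\big|+n^{-15}\bQ[f^2]^{1/2}\le C\ell\big(\bP[\psi^2]\,\mathsf E\big)^{1/2}+n^{-15}(\Lambda\mathsf E)^{1/2}.\qedhere
\]
\end{proof}

Reveal the steps of the path one at a time, alternately from the left and from the right. Let $\cF_t$ be the information after $t$ steps and $I_t$ the remaining interval. Then $\bP_t=\bP[\,\cdot\tc\cF_t]$ is a free bridge on $I_t$. At time $t$, call a cell \emph{outer} if neither endpoint is interior to $I_t$, and \emph{inner} if it lies in $I_t$ at distance at least $\ell$ from both ends. The other cells, at most six, form the \emph{buffer}. Accordingly write
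\[
W=W_t^{\rm out}W_t^{\rm buf}W_t^{\rm in},\qquad V_t=(W_t^{\rm in})^2 .
\]
Consider the free martingale $F_t=\bP_t[F]$. The process $W_t^{\rm out}$ is adapted, ends at $W$, and is nonincreasing because $\lambda<1$. Therefore
\begin{equation}\label{kill}
\bP[W]\var_\mu F\le\bP[W(F-F_0)^2]\le\sum_t\bP\big[W_t^{\rm out}(F_{t+1}-F_t)^2\big].
\end{equation}
Apply Lemma \ref{flow}, or its mirror image, to the next step under $\bP_t$. As $F$ depends only on the grid,
\begin{equation}\label{incr}
\bP_t[(F_{t+1}-F_t)^2]=\sum_{e:\,\rho_e>0}\frac1{\rho_e}\Big(\sum_j\bP_t[F\psi_j]\Big)^2,\qquad\psi_j=\bP_t[\theta_{x_j}\tc\cG],
\end{equation}
where $x_j$ runs over the interior of $I_t$. Note that $\bP_t[\psi_j\tc\cG_j]=0$. By Jensen's inequality $\psi_j$ obeys \eqref{smooth}, with $\ell$ replaced by $\ell_{t,j}=\min\{\lfloor\ell\rfloor,{\rm dist}(x_j,\partial I_t)\}$. Call $j$ \emph{regular} if $B_j\subset I_t$. At most two indices in \eqref{incr} are not regular.

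\begin{lem}\label{weights}
Uniformly in $t$, in the revealed steps, and in $e$ with $\rho_e>0$,
\[
\bP_t\Big[\frac{\psi_j^2+n^{-10}}{V_t}\Big]\le\frac{C\rho_e}{\ell_{t,j}},\qquad
\sum_{j\text{ regular}}\bP_t\Big[\frac{\psi_j^2+n^{-10}}{V_t}\ind_{j\text{ near}}\Big]\le\frac{C\rho_e}\ell K^{7/8}\log n .
\]
\end{lem}

\begin{proof}
Let $v$ be the slope of $\bP_t$, and suppose first that $|v|_1\ge1/2$. Off an event of probability $e^{-n^c}$ the path stays within $n^{2/3}$ of its mean. That event is negligible, because $\rho_e\ge cn^{-2}$ and $V_t^{-1}\le(\log n)^{5K}$. Off it, all inner cells have $z_j\ge c$ by Lemma \ref{zlow}(b). Moreover, apart from at most $C$ deterministic indices, inner cells have $z_j=1$ and regular indices are not near. So $V_t\ge c$, and both claims follow from \eqref{smooth}.

Suppose now that $|v|_1\le1/2$, so that $\rho_e\ge c$. By H\"older's inequality and the fourth moment bound in \eqref{smooth}, it is enough to show
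\begin{equation}\label{two}
\sum_{j\text{ regular}}\bP_t(j\text{ near})\le C\sqrt K\log n,\qquad\bP_t[V_t^{-4}]\le C .
\end{equation}
Off an event of probability $1/n$, the $y_j$ are within $\sqrt n\log n$ of their means, and the $y_j-y_{j-1}$ are within $\sqrt\ell\log n$ of theirs. A regular near index then has $|y_j|\le C(\ell|v|+\sqrt\ell\log n)$. If $\ell|v|\ge\sqrt\ell\log n$, this confines $j$ to $C\sqrt K$ deterministic values. Otherwise, by \eqref{gauss}, it has probability at most $C(\ell/{\rm dist}(x_j,\partial I_t))^{1/2}\log n$. This gives the first bound in \eqref{two}.

Let $Y$ be the number of inner cells with $N_j>0$. Let $Y'$ be the number of endpoints of inner cells with $|y_j|\le r:=2\ell^{1/2-\e}$, where $\e$ is as in Lemma \ref{zlow}(c). A cell with no such endpoint has $z_j\ge c$, and hence $z_j^{-8}\le1+C\bP(N_j>0\tc\cG)$. The cells are independent given $\cG$, so
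\[
V_t^{-4}\le(\log n)^{40Y'}\,\bP_t[(1+C)^Y\tc\cG].
\]
We bound the second moment of each factor.

By \eqref{gauss}, a given endpoint has $|y_j|\le r$ with probability at most $n^{-c}$. The bridge between two such points has small slope, so the same bound applies again to the points between them. Thus $k$ given endpoints all have this property with probability at most $n^{-c\max\{1,k-1\}}\le n^{-ck/2}$. It follows that $\bP_t[(\log n)^{80Y'}]\le(1+n^{-c/2}(\log n)^{80})^K\le C$.

For $Y$, condition on the first and last zero in $I_t$. Between them the path is a free loop, and each half of a loop has bounded density with respect to simple random walk. The probability that this walk visits $o$ during $[\ell/2,n]$ is at most
\[
\sum_{\ell/4\le k\le n}p_k\Big/\sum_{0\le k\le n/2}p_k ,
\]
which tends to zero because $d\ge2$ and $\log K=o(\log n)$. So the number of cells in which the walk meets $o$ is at most twice a geometric variable whose ratio tends to zero. By the Cauchy--Schwarz inequality, $\bP_t[(1+C)^{2Y}]$ is bounded.
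\end{proof}

We now estimate \eqref{kill}, starting with the regular indices. Let $V_{t,j}$ be $V_t$ with the factors $z_j,z_{j+1}$ omitted. It is $\cG_j$-measurable, and $V_{t,j}w_j^2\le V_t\le V_{t,j}$. For regular $j$, the law of $y_j$ given $\cG_j$ is the same under $\bP_t$ and $\bP$. Lemma \ref{onepoint}, the Cauchy--Schwarz inequality with weights $V_{t,j}$, and Lemma \ref{weights} give
\begin{align}
\Big(\sum_{j\text{ regular}}\bP_t[F\psi_j]\Big)^2
&\le\sum_{j\text{ regular}}\bP_t\Big[R_j\frac{\psi_j^2+n^{-10}}{V_t}\Big]\ \sum_j\bP_t[V_tE_j]\notag\\
&\le C\rho_e\big(n+\Lambda\ell^{-1}K^{7/8}\log n\big)\sum_j\bP_t[V_tE_j].\label{regular}
\end{align}
To sum over $t$ we use the deterministic bound
\begin{equation}\label{sumt}
\sum_tW_t^{\rm out}V_t=W\sum_tW_t^{\rm in}/W_t^{\rm buf}\le CnW .
\end{equation}
To prove it, call a cell weak if $z_j<1/2$. The times with no weak cell in the buffer contribute at most $64n$ to the last sum. Since both ends of $I_t$ move, a cell stays in the buffer for at most $C\ell$ steps, and meanwhile at most $C$ cells cease to be inner. So if $i$ weak cells cease to be inner after a given weak cell, then $W_t^{\rm in}\le2^{C-i}$ while that cell is in the buffer. Summing over $i$, the remaining times contribute at most $C\ell(\log n)^{15}\le Cn$.

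If $j$ is not regular, put $\tilde F_j=F-\bP[F\tc\cG_j]$. By Lemma \ref{weights},
\[
\bP_t[F\psi_j]^2=\bP_t[\tilde F_j\psi_j]^2\le C\rho_e\,\ell_{t,j}^{-1}\,\bP_t[V_t\tilde F_j^2].
\]
Here $W_t^{\rm out}V_t\le(\log n)^{15}W/w_j$, and $\bP[(W/w_j)\tilde F_j^2]\le\Lambda\bP[WE_j]$ by Lemma \ref{onepoint}. For fixed $j$, the sum of $1/\ell_{t,j}$ over the relevant times is at most $C\log n$.

Finally $\sum_j\bP[WE_j]\le2\bP[W]\mu[\Gamma f]$. Combining these bounds with \eqref{split}--\eqref{incr}, \eqref{regular} and \eqref{sumt},
\[
\var_\mu f\le\big(Cn^2+CK^{15/8}(\log n)^{21}\gamma(3n/K)\big)\mu[\Gamma f].
\]
Since $K^{15/8}(\log n)^{21}=o(K^2)$, induction gives $\gamma(n)\le Cn^2$. \qed

\subsection{Covariance estimate}
We turn to $\lambda>1$. The next proposition bounds the effect of inserting one mark.

\begin{prop}\label{contact}
Let $d\ge3$, and let $\bP$ be the free loop of length $2m$. With $\delta=\min\{y,m-y\}$,
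\[
\sum_{0<y<m}\frac{p_\delta}\delta\big(\bP[f\tc\eta_{2y}=o]-\bP[f]\big)^2\le CM_m\kappa_m\bP[\Gamma f].
\]
\end{prop}

\begin{proof}
By symmetry take $y\le m/2$. The indicator $\chi_y$ of $\eta_{2y}=o$ has mean of order $p_y$. So we must bound $\sum_y\cov(f,\chi_y)^2/(yp_y)$. We split $\chi_y$ according to scale.

For $0\le\ell\le2y$ let $\chi_{y,\ell}=\bP[\chi_y\tc\eta_x:|x-2y|\ge\ell]$. By \eqref{gauss}, $\chi_{y,\ell}\le C(1+\ell)^{-d/2}$ unless the slope on $[2y-\ell,2y+\ell]$ has $|v|_1>1/2$. Given $\eta_{2y}=o$, this has probability at most $Ce^{-c\ell}$. Thus $\bP[\chi_{y,\ell}^2]=\bP[\chi_y\chi_{y,\ell}]\le Cp_y(1+\ell)^{-d/2}$. Telescope along $\ell=0,1,2,4,\dots,2y$ and use \eqref{freeP} in each window:
\[
|\cov(f,\chi_y-\chi_{y,2y})|\le C\sqrt{p_y}\sum_{\ell\le4y\text{ dyadic}}\ell^{1-d/4}\,\bP[\Gamma_{[2y-\ell,2y+\ell]}f]^{1/2}.
\]
Each site lies in at most $C\ell$ windows of radius $\ell$. By Minkowski's inequality, the terms $Y\le y<2Y$ contribute at most
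\[
\frac CY\Big(\sum_{\ell\le8Y\text{ dyadic}}\ell^{3/2-d/4}\Big)^2\bP[\Gamma f].
\]
The prefactor is $O(Y^{1/2})$ for $d=3$, $O(1)$ for $d=4$ and $O(Y^{-1/2})$ for $d\ge5$. Its sum over dyadic $Y\le m$ is $O(M_m)$.

For $4y\le\ell\le2m$ let
\[
\Xi_\ell=\bP[\chi_y\tc\eta_x:x\ge\ell]=p_y\,\sfp_{\ell-2y}(\eta_\ell)/\sfp_\ell(\eta_\ell),
\]
where $\sfp$ is the kernel of simple random walk. Then $\Xi_{4y}=\chi_{y,2y}$, and $\Xi_{2m}$ is constant. If $|\eta_\ell|\le\ell^{2/3}$, then \eqref{lclt} gives $|\Xi_\ell/p_y-1|\le C(y/\ell)(1+|\eta_\ell|^4/\ell^2)$. With \eqref{hoeff} this yields $\var\Xi_\ell\le C(yp_y/\ell)^2$. Telescope along $\ell=4y,8y,\dots,2m$, and apply \eqref{freeP} on $[0,\ell]$ with $c_x=(x/\ell)^{1/2}$:
\[
|\cov(f,\Xi_{4y})|\le Cyp_y\sum_\ell\Big(\sum_{x<\ell}(x/\ell)^{1/2}\bP[|\nabla_xf|^2]\Big)^{1/2}\le Cyp_y\big(\log(2m/y)\,\bP[\Gamma f]\big)^{1/2}.
\]
It remains to note that $\sum_{y\le m}yp_y\log(2m/y)\le CM_m\kappa_m$.
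\end{proof}

For a function $H$ of the marks, define
\[
\cD(H)=\sum_A\mu(A)\sum_{\text{gaps }(x,h)}\ \sum_{x<y<h}\frac{p_\delta}{\delta M_m}\big(H(A\cup\{y\})-H(A)\big)^2 .
\]
Whenever $x<y<h$ appear together we write $m=h-x$ and $\delta=\min\{y-x,h-y\}$. Proposition \ref{contact} and convexity give
\begin{equation}\label{Dbound}
\cD(\mu[f\tc A])\le C\kappa_n\,\mu[\Gamma f].
\end{equation}

\subsection{Proof of Theorem \ref{att}}\label{secatt}
By \eqref{freeP}, $\mu[\var(f\tc A)]\le Cn^2\mu[\Gamma f]$. In view of \eqref{Dbound}, it is enough to prove
\begin{equation}\label{marksP}
\var H\le CnM_n\cD(H)\quad(\lambda<\lambda_c),\qquad\var H\le Cn^2\cD(H)\quad(\lambda=\lambda_c).
\end{equation}

Let $\lambda<\lambda_c$. Arrange the sets $A$ in a tree with root $\{0,n\}$, where the parent $A^-$ is obtained by erasing the last interior mark. If the last gap of $A$ has length $k$, the subtree of $A$ has measure $\mu(A)u_k/(\beta p_k)\le C\mu(A)$. Assume that $H$ vanishes at the root, and put $H'(A)=|H(A)-H(A^-)|$. Then
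\[
\mu[H^2]\le C\sum_{A\neq\{0,n\}}\mu(A)\,H'(A)\big(2|H(A)|+H'(A)\big).
\]
Hence $\mu[H^2]\le C\sum_A\mu(A)H'(A)^2$. Since $\mu(A)\le Cp_\delta\,\mu(A^-)$, this is at most $CnM_n\cD(H)$.

Let $\lambda=\lambda_c$. Define
\begin{gather*}
\hat H(g,h)=\mu[H\tc(g,h)\text{ is a gap}],\qquad\hat H(h,h)=\mu[H\tc h\in A],\\
D(x,y,h)=\mu\big[H(A\cup\{y\})-H(A)\tc(x,h)\text{ is a gap}\big].
\end{gather*}
In particular $D(x,h,h)=0$. Sample the marks in $[0,g]$ and insert them one at a time from left to right. This gives, for $0\le g\le h$,
\begin{equation}\label{tele}
\hat H(g,h)-\hat H(0,h)=\sum_{0\le x<y\le g}u_x\,\beta p_{y-x}\,\frac{u_{g-y}}{u_g}\,D(x,y,h).
\end{equation}
On triples $x<y<h$ put
\[
\omega=\pi(x,h)\,\delta p_\delta/M_m,\qquad\dot H=|D|/\delta,\qquad\cV(H)=\sum_{x<y<h}m\,\omega\,\dot H .
\]
Jensen's inequality gives $\sum\omega\dot H^2\le\cD(H)$. By \eqref{tele},
\[
|\hat H(g,h)-\hat H(h,h)|\le\sum_{x<y<h}k_g\dot H,\qquad k_g=u_x\,\beta p_{y-x}\,\delta\,|\Psi_g|,\quad\Psi_g=\frac{u_{g-y}}{u_g}-\frac{u_{h-y}}{u_h}.
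\]
Since $\delta\le y-x$, and the gaps of an interval add up to its length, $\sum_{x,y}k_g\le g+h\le2n$.

We next sum over $g$, with $x,y,h$ fixed. The renewal equation gives $\sum_{g<h}u_gp_{h-g}\Psi_g=0$, and log-convexity gives $\Psi_g\ge0$ for $g\ge y$. Therefore
\[
\sum_{g<h}u_gp_{h-g}|\Psi_g|=2\frac{u_{h-y}}{u_h}\sum_{g<y}u_gp_{h-g}\le C(h-y)u_{h-y}\,p_{h-y},
\]
where we split the last sum at $g=h/2$ and used \eqref{ucrit}. Also $p_{y-x}p_{h-y}\le Cp_\delta p_m$ and $(h-y)u_{h-y}\le Cm/M_m$. It follows that $\sum_{g<h}\pi(g,h)k_g\le Cm\omega$.

Let $\partial(g,h)=|\hat H(g,h)-\hat H(h,h)|+|\hat H(g,h)-\hat H(g,g)|$. The two bounds on $k_g$, their mirror images, and the Cauchy--Schwarz inequality give
\begin{equation}\label{partial}
\sum_{g<h}\pi\,\partial\le C\cV(H),\qquad\sum_{g<h}\pi\,\partial^2\le Cn^2\cD(H).
\end{equation}

Let the \emph{cut} $\xi$ be an independent uniform integer in $[n/3,2n/3]$. The \emph{cut gap} is the gap with $g\le\xi<h$. We have $|\hat H(g,h)-\hat H(\xi,\xi)|\le\partial(g,h)+\partial(\xi,h)$. For $1\le\Delta\le n$, \eqref{ucrit} gives $\sum_{\xi-\Delta\le g\le\xi}\pi(g,h)\le C\Delta\,\pi(\xi,h)$. Hence, for $r=1,2$,
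\begin{equation}\label{cut}
\mathbb E_\xi\sum_{g\le\xi<h,\ h-g\le\Delta}\pi(g,h)\,|\hat H(g,h)-\hat H(\xi,\xi)|^r\le\frac{C\Delta}n\sum_{g<h}\pi\,\partial^r .
\end{equation}
Given the cut gap, the marks on its two sides are independent systems of size at most $2n/3$. Take $\Delta=n$ and $r=2$ in \eqref{cut}. The best constant in $\var H\le\gamma\,\cD(H)$ over sizes at most $n$ then satisfies $\gamma(n)\le\gamma(2n/3)+Cn^2$. This proves \eqref{marksP}. \qed

\subsection{Proof of Theorem \ref{loc}}
Let $G=\mu[f^2\tc A]^{1/2}$. Apply the free inequality \eqref{lsi} of \cite{CS} in each gap, and then \eqref{elem}:
\[
\ent(f^2)\le Cn^2\mu[\Gamma f]+\ent(G^2)\le Cn^2\mu[\Gamma f]+Cn\var G .
\]
So it suffices to show that $\var G\le C\cD_0(G)$ and $\cD_0(G)\le Cn\mu[\Gamma f]$, where
\[
\cD_0(G)=\sum_y\mu\big[\ind_{y-1\in A,\,y\notin A}\,(G(A\cup\{y\})-G(A))^2\big].
\]

For a free loop of length $2m$ we have $\ind_{\eta_2=o}-\rho=\sum_e\phi_1^e(\phi_2^{-e}-\rho)$, where $\rho=\bP(\eta_2=o\tc\eta_1)\ge p_1$ is constant. Apply Lemma \ref{flow} given $\eta_1$. Since $|\theta_x|\le C$,
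\[
\big|\bP[f^2\tc\eta_2=o]-\bP[f^2]\big|\le C\big(m\,\bP[f^2]\,\bP[\Gamma f]\big)^{1/2}.
\]
Dividing by $\bP[f^2]^{1/2}$, squaring and summing over the gaps gives $\cD_0(G)\le Cn\mu[\Gamma f]$.

For the other inequality we use bisection, as in \cite{CMRT}. Choose $\alpha>0$ so that $\beta p_ke^{-\alpha k}$ is a probability on $k\geq1$. It has exponential tails, so its renewal sequence $\tilde u_k=u_ke^{-\alpha k}$ converges exponentially fast to a positive limit. Let $\mu_{m,m'}$ be the law of the marks in $(0,m)$ given that the first mark in $[m,\infty)$ is $m'$. Let $\gamma(m)$ be the best constant in $\var G\le\gamma\,\cD_0(G)$ for all these laws with sizes at most $m$. It is finite because $p_{k+1}\asymp p_k$.

Let $m$ be large, $w=\lfloor\sqrt m\rfloor$, and $y=\lceil m/2\rceil+3wi$ with $1\le i\le w/20$. Let $\sigma$ be the first mark in $[y,\infty)$. Let $Q_1$ be the conditional expectation given the marks in $[y+2w,\infty)$, and $Q_2$ the one given $A\cap[0,\sigma]$. Whatever the marks in $[y+2w,\infty)$, the last mark $g<y+2w$ is at least $y+w$ with probability $1-O(e^{-cw})$. Given such a $g$, the law of $A\cap[0,\sigma]$ on $\{\sigma\le y+w/2\}$ has density $\tilde u_{g-\sigma}/\tilde u_g=1+O(e^{-cw})$ with respect to the infinite renewal process. For that process $\{\sigma\le y+w/2\}$ has probability $1-O(e^{-cw})$.

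Thus $Q_1Q_2-\mu_{m,m'}$ has norm $O(e^{-cw})$ on $L^\infty$. By interpolation the same holds on $L^2$, with a smaller $c$. Consequently
\[
\var G\le(1+Ce^{-cw})\big(\|G-Q_1G\|_2^2+\|G-Q_2G\|_2^2\big).
\]
Both conditional laws belong to our family and have size at most $3m/4$. Their forms share only sites in $(y,y+2w)$, and these intervals are disjoint for different $i$. Averaging over $i$ gives $\gamma(m)\le(1+Cm^{-1/2})\gamma(3m/4)$. Hence $\gamma$ is bounded. \qed

\subsection{Height bound and level sets of the Green function}

\begin{proof}[Proof of Proposition \ref{height}]
We subtract the stochastic convolution and use the maximum principle, as is done for reflected equations in \cite{NP}. Let $h_x=\eta_x\cdot e$ for a unit vector $e\in\Z^d$, and let $(\Delta h)_x=\frac12(h_{x-1}+h_{x+1})-h_x$, with zero boundary values. Then
\[
dh=(\Delta h+\mathsf F)\,dt+dM,
\]
where $M$ is a martingale and $\mathsf F_x=0$ whenever $|h_x|>2$.

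Put $Z(t)=\int_0^te^{(t-r)\Delta}dM(r)$. For fixed $t$ and $x$, $Z_x(t)$ is the final value of a martingale with jumps at most $2$ and predictable quadratic variation at most $4\int_0^\infty e^{2r\Delta}(x,x)\,dr\le CL$. By Freedman's inequality, $|Z_x(t)|\le C\sqrt{L\log L}$ with probability at least $1-L^{-20}$. Take a union bound over $x$ and over a grid of mesh $L^{-10}$ in $[0,L^3]$. With probability $1-o(1)$ no mesh interval contains two updates. So $Z^*:=\sup_{t\le L^3}\|Z(t)\|_\infty\le C\sqrt{L\log L}$ with probability $1-o(1)$.

The function $w=h-Z$ is continuous in time and solves $\dot w=\Delta w+\mathsf F$. The function $\bar w=2+Z^*+e^{t\Delta}|h(0)|$ solves the heat equation, and dominates $w$ at time zero and on the boundary. Where $w_x>\bar w_x$ we have $h_x>2$, so $\mathsf F_x=0$. Therefore $\sum_x(w_x-\bar w_x)_+^2$ is nonincreasing, and $h\le2+2Z^*+e^{t\Delta}|h(0)|$ up to time $L^3$. The last term is at most $1$ for $t\ge CT$.
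\end{proof}

\begin{proof}[Proof of Proposition \ref{levels}]
Start at $\eta\in D$, and let $\mu(\eta')U(\eta')$ be the mean time spent at $\eta'$ before leaving $D$. The mean exit time is $\mu[U]$, and $\cE(U,g)=g(\eta)$ for every $g$ vanishing off $D$. Hence $\cE(U\wedge a)\le\cE(U,U\wedge a)\le a$ for all $a>0$.

Fix a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ on $[1,e]$ and to $0$ outside $(e^{-1},e^2)$. For $j\in\Z$ put
\[
\tau_j=\mu\big[U\,\ind_{Te^j\le U<Te^{j+1}}\big],\qquad\psi_j=\chi\big(U/(Te^j)\big).
\]
Then $\cE(\psi_j)\le Ce^{-j}/T$ and $\mu[\psi_j^2]\ge\tau_je^{-j-1}/T$. Since $\mu[\psi_j^2]\le4\trel\cE(\psi_j)$, we get $\tau_j\le CT$. In turn,
\[
\mu(\psi_j>0)\le(\tau_{j-1}+\tau_j+\tau_{j+1})\,e^{1-j}/T\le Ce^{-j}.
\]
So if $j\ge0$ and $\tau_j>0$, then $j\le CL$, and $j$ is $s$-slow for every $s\ge CT/\tau_j$. In $\mu[U]=\sum_j\tau_j$, the terms with $j<0$ add up to at most $T$, and those with $j\geq0$ and $CT/\tau_j>L/2$ add up to $O(T)$. Each remaining term is at most $2CT/s$ for some dyadic $s\le L$ such that $j$ is $s$-slow.
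\end{proof}

\subsection{The density of the cut gap at the critical point}
Let $\lambda=\lambda_c>1$, and put
\[
q_n=-\log(n^2u_np_n).
\]
This is the entropic cost of one macroscopic gap. It is bounded for $d=3$, of order $\log\log n$ for $d=4$, and of order $\log n$ for $d\ge5$. The next lemma says that, under a law of small energy, the log-density of the cut gap is close to $0$ or to $q_n$. We use the notation of Section \ref{secatt}.

\begin{lem}\label{node}
Let $t\ge4$, and let $H$ be a probability density on the marks with $n^2\cD(\sqrt H)\le t$. Sample $A$ from $H\mu$, let $(g,h)$ be the cut gap, and let $X=\log\hat H(g,h)$. Then $\min\{|X|,|X-q_n|\}\le C\log t$ with probability at least $1-C/t$.
\end{lem}

\begin{proof}
Use $|a^2-b^2|\le2a|a-b|+(a-b)^2$ and the Cauchy--Schwarz inequality. Since $\sum_y\delta p_\delta\le2M_m$ and $\sum_{\rm gaps}m^2\le n^2$,
\begin{equation}\label{Vt}
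\cV(H)\le Cn\,\cD(\sqrt H)^{1/2}+n^2\cD(\sqrt H)\le Ct .
\end{equation}
Given $\xi$, the cut gap has law $\nu(g,h)=\pi(g,h)\hat H(g,h)$. Call it small if $h-g\le\Delta:=n/t^2$, and large otherwise.

\emph{Small gaps.} We may assume $\Delta\ge1$. The event $\hat H<1/t$ has probability at most $1/t$. Let $\e_\xi$ be the sum on the left of \eqref{cut}, with $r=1$. By \eqref{partial} and \eqref{Vt} its mean is at most $C/t$. The small cut gaps have $\pi$-mass at least $cM_{\lfloor\Delta\rfloor}/M_n\ge ct^{-2}$, so $\e_\xi\le1$ implies $\hat H(\xi,\xi)\le Ct^2$. Given $\xi$, a small gap with $\hat H(g,h)>2\hat H(\xi,\xi)$ has probability at most $2\e_\xi$. Hence $|X|\le C\log t$ on small gaps, except with probability $C/t$.

\emph{Large gaps.} Here $p_{h-g}\le Ct^dp_n$, so the large gaps have total $\pi$-mass at most $Ct^de^{-q_n}$. A large gap with $X<q_n-(d+1)\log t$ thus has probability at most $C/t$. In the other direction, $\pi(g,h)\ge ce^{-q_n}n^{-2}$ for all pairs. It remains to prove that, among large pairs with $g\le2n/3$ and $h\ge n/3$, those with $\nu(g,h)>t^{4d+7}n^{-2}$ have $\nu$-mass at most $C/t$.

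For $h\ge n/3$ and $0<y<h$ put
\[
b_h(0)=np_nu_{n-h}\hat H(0,h),\qquad b_h(y)=np_nu_{n-h}\sum_{x<y}u_x\,\beta p_{y-x}|D(x,y,h)| .
\]
We have $np_n\le Cmp_m$, $u_n\le C/M_m$ and $p_{y-x}\le p_\delta$. Hence $\sum_h\sum_{y>0}b_h(y)\le C\cV(H)$. Multiplying \eqref{tele} by $u_g$ and summing over $g\le n/4$ gives
\[
b_h(0)\le C\sum_{g\le n/4}\nu(g,h)+C\sum_{y>0}b_h(y).
\]
At most one gap has $g\le n/4$ and $h\ge n/3$, so $\sum_{h,y}b_h(y)\le Ct$. For a large pair, \eqref{tele} also gives
\[
\nu(g,h)\le\frac{Ct^d}{nu_n}\sum_{y\le g}u_{g-y}\,b_h(y).
\]
Split this sum according to whether $u_{g-y}\le t^{d+2}u_n$. By \eqref{ucrit}, $u_k\le Cu_n\sqrt{n/(k+1)}$ for $k\le n$. So the values $u_k$ above this threshold add up to at most $Cnu_nt^{-d-2}$. We obtain
\[
\nu(g,h)\le B(h)/n+\e(g,h),\qquad\sum_hB(h)\le Ct^{2d+3},\qquad\sum_{g,h}\e(g,h)\le C/t .
\]
By symmetry $\nu(g,h)\le B'(g)/n+\e'(g,h)$, with the same bounds. The pairs with $\nu\le2\max\{\e,\e'\}$ have mass at most $C/t$. On the others $\nu^2\le4B(h)B'(g)/n^2$, and the sum of these terms is at most $Ct^{4d+6}n^{-2}$. Markov's inequality completes the proof.
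\end{proof}

\subsection{Proof of Proposition \ref{count}}
Let $j$ be $s$-slow, with function $\psi$. Put $f=\psi^2/\mu[\psi^2]$ and $\nu=f\mu$. Then $\mu[\Gamma\sqrt f]\le Cs/T$.

\smallskip
\emph{The case $\lambda<1$.} Reveal the path by repeated bisection. Generation $r$ consists of at most $2^r$ midpoints of intervals of length $m\asymp2^{-r}L$, and these are independent given the earlier generations. On the support of $f$ all points have norm at most $R$. So by \eqref{gausslow} and Lemma \ref{zlow}(a), each relevant midpoint value has conditional probability at least $e^{-CR^2/m}$. The contribution of generation $r$ to $\ent f$ is therefore at most $C2^rR^2/m\le C4^r\log L$. By tensorization, \eqref{elem} and Theorem \ref{rep}, it is also at most $C(R^2/m)\,m^2s/T\le C2^{-r}s$. Hence
\[
j-\log s\le\ent f\le C\sum_{r\ge0}\min\{4^r\log L,\,2^{-r}s\}\le Cs^{2/3}(\log L)^{1/3},
\]
which is the claim.

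\smallskip
\emph{The case $1<\lambda\le\lambda_c$.} Put $\Upsilon=\log s+J$. Let $\sigma=J$ if $\lambda<\lambda_c$, and $\sigma=s$ if $\lambda=\lambda_c$. By \eqref{noslow}, $\sigma\ge c$. We express $j$ as a sum of log-densities of cut gaps.

\emph{Step 1: reduction to the marks.} We have $f\le se^j$ and $\nu(f<e^{j-3}/s)\le e^{-3}$. Let $\bar f=\mu[f\tc A]$. The free inequality \eqref{lsi} gives $\nu[\log(f/\bar f)]\le CJ$, and the negative part of $\log(f/\bar f)$ has $\nu$-mean at most $1$. So
\begin{equation}\label{step1}
\nu\big(|\log\bar f-j|\le C\Upsilon\big)\ge0.9 .
\end{equation}

\emph{Step 2: exploration.} Let $K=C_1\sqrt\sigma$, with $C_1$ large. Start with a list containing only $[0,n]$. As long as the list has an interval of length at least $n/K$, take a longest one, $I_i$. Draw a cut in it, reveal the cut gap, and replace $I_i$ by the two intervals on either side of that gap. Let $\cT_i$ be the information after $i$ steps, and $\cT_*$ the final information. Given $\cT_i$, the listed intervals carry independent pinning models under $\mu$, and the revealed gaps carry independent free loops. Put
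\[
f_i=\mu[f\tc\cT_i],\qquad f_*=\mu[f\tc\cT_*],\qquad X_i=\log(f_i/f_{i-1}).
\]
Apply Theorem \ref{att} in the final intervals. With \eqref{elem} it gives $\mu[(\bar f^{1/2}-f_*^{1/2})^2]\le C\sigma/K^2$. Hence $\nu(|\log(\bar f/f_*)|\le1)\ge0.95$ if $C_1$ is large.

Let $b_r=(3/2)^{r+1}$, and say that $I_i$ is of generation $r$ if its length lies in $(n/b_r,n/b_{r-1}]$. The intervals of one generation are disjoint. So there are at most $b_r$ of them, and at most $CK$ steps in all. Let
\[
a_i^2=\mu\big[(\sqrt{f_i/f_{i-1}}-1)^2\tc\cT_{i-1}\big].
\]
By Theorem \ref{att} in $I_i$ and by disjointness, the sum of $a_i^2$ over generation $r$ has $\nu$-mean at most $C\sigma/b_r^2$. Since $x\min\{|\log x|,1\}\le C|x-1|$, we also have $\nu[\,|X_i|\wedge1\tc\cT_{i-1}]\le Ca_i$. Therefore
\[
\nu\Big[\sum_i|X_i|\wedge1\Big]\le C\sum_r\min\big\{b_r,\sqrt{\sigma/b_r}\big\}\le C\sigma^{1/3}.
\]
Together with \eqref{step1}, this shows that with $\nu$-probability at least $0.8$,
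\begin{equation}\label{step2}
\Big|j-\sum_iX_i\Big|\le C\Upsilon,\qquad\sum_i|X_i|\wedge1\le C\sigma^{1/3}.
\end{equation}
Every gap has probability at least $L^{-C}$, so $X_i\le C\log L$. Hence $j\le C(\sigma^{1/3}\log L+J)$. This proves the claim for $\lambda<\lambda_c$, and the second bound for $\lambda=\lambda_c$.

\emph{Step 3: the first bound at $\lambda_c$.} We would like to apply Lemma \ref{node} to $\bar f$, but \eqref{Dbound} does not control $\cD(\bar f^{1/2})$. We use instead
\[
\bar\psi=\mu[\psi\tc A],\qquad f'=\bar\psi^2/\mu[\bar\psi^2],\qquad\nu'=f'\mu .
\]
By \eqref{step1}, the event $B=\{\mu[\psi^2\tc A]\ge1/S\}$ has $\nu(B)\ge0.9$ for $S=e^{C\Upsilon}$. As $0\le\psi\le1$, we have $\bar\psi^2\le\mu[\psi^2\tc A]\le\bar\psi$. It follows that $\mu[\psi^2]/(2S)\le\mu[\bar\psi^2]\le\mu[\psi^2]$. With \eqref{Dbound} we get
\[
f'\le2S\bar f,\qquad\bar f\le Sf'\ \text{ on }B,\qquad n^2\cD(\sqrt{f'})\le CSs .
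\]

Define $f_i'$ and $X_i'$ from $f'$ as in Step 2, and let $t\ge4S$. Then $f_i'\le tf_i$ and $\nu'(f_i'<f_i/t)\le1/t$. Let $H_i$ be the conditional density under $\nu'$ of the marks in $I_i$, given $\cT_{i-1}$. By convexity, $|I_i|^2\cD(\sqrt{H_i})$ has $\nu'$-mean at most $CSs$. When it is at most $t$, Lemma \ref{node} applies to $X_i'$. Also $|q_{|I_i|}-q_n|\le C\log K$, because $|I_i|\ge n/K$. So, outside an event of $\nu'$-probability $CKSs/t$,
\begin{equation}\label{step3}
\min\{|X_i|,|X_i-q_n|\}\le C\log(Kt)\qquad\text{for all }i .
\end{equation}
Take $t=C_2KS^2s$ with $C_2$ large, so that $\log(Kt)\le C\Upsilon$. Since $\bar f\le Sf'$ on $B$, \eqref{step3} has $\nu$-probability at least $0.8$. Hence \eqref{step2} and \eqref{step3} hold together for some outcome.

For that outcome, the $X_i$ with $|X_i|\le1$ add up to $O(s^{1/3})$. There are at most $Cs^{1/3}$ others, and each is within $C\Upsilon$ of $0$ or $q_n$. We conclude that
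\[
|j-kq_n|\le Cs^{1/3}\Upsilon\qquad\text{for some integer }0\le k\le Cs^{1/3}.
\]
At most $Cs^{2/3}\Upsilon$ integers $j$ have this property. \qed

\section{Proof of the lower bounds}\label{lower}

\subsection{The diffusive cases}
Let $\Phi=\sum_x\eta_x\cdot e_1$. It has mean zero, and $\cE(\Phi)\le CL$. For Theorem \ref{mainrel}(1) it thus suffices to show $\mu[\Phi^2]\ge cL^3$. Under the free loop $\bP$, the variable $L^{-3/2}\Phi$ has a nondegenerate Gaussian limit. This covers $\lambda=1$. It also covers $1<\lambda<\lambda_c$, and $\lambda=\lambda_c$ with $d=3$, because in these cases a gap longer than $n/2$ has probability at least $c$.

If $\lambda<1$, then $\mu(N=0)\ge c$ \cite[Theorem 2.2]{G}. So it is enough to show, for small $\e$ and large $L$, that
\[
\bP(N=0,\ |\Phi|\le\e L^{3/2})\le\tfrac12\bP(N=0).
\]
For $d\ge3$ this is clear from \eqref{nozero}. For $d=2$, the loop avoids $o$ during its first and last $L^{1/3}$ steps with probability at most $C/\log^2L\le C\bP(N=0)$. Given those steps, $L^{-3/2}\Phi$ has the same Gaussian limit, uniformly. The claim follows.

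\subsection{The critical point for $d\ge5$}
We measure the length of the unpinned part of the polymer with a logarithmic cutoff. Fix a small $\e>0$. Let $\Theta(y)$ be $0$ for $|y|\le r:=L^{1/2-2\e}$, be $1$ for $|y|\ge L^{1/2-\e}$, and be affine in $\log|y|$ in between. Put $X=\sum_x\Theta(\eta_x)$ and $f=(X-L/4)_+$. Then
\begin{equation}\label{test}
\Gamma f\le\frac C{\log^2L}\,\ind_{X\ge L/4-1}\sum_x\frac{\ind_{|\eta_x|\ge r-2}}{|\eta_x|^2}\le CL^{4\e}.
\end{equation}
Call a gap long if its loop has at least $L^{1-5\e}$ steps. By \eqref{hoeff}, the probability that some other gap reaches distance $r-2$ is at most $e^{-L^c}$. Since $u_k\asymp1$, the probability of two or more long gaps is at most $C\big(L\cdot L^{(1-5\e)(1-d/2)}\big)^2$. For $d\ge5$ and small $\e$, these two events contribute $o(L^{2-d/2}/\log L)$ to $\mu[\Gamma f]$.

Off these events, $X\ge L/4-1$ requires a loop with at least $L/5$ steps, and only that loop contributes to \eqref{test}. The expected number of such loops is at most $CL^{2-d/2}$. By \eqref{gauss}, a free loop has $\sum_x\bP[(1+|\eta_x|)^{-2}]\le C\log L$. Hence
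\[
\cE(f)\le CL^{2-d/2}/\log L,\qquad\mu(f>0)\to0 .
\]
On the other hand, a loop with more than $L/2$ steps is present with probability at least $cL^{2-d/2}$. Given this, $f\ge L/8$ with probability tending to one. So $\var f\ge cL^{4-d/2}$, and $\trel\ge cL^2\log L$.

The worst-case distance to equilibrium at time $t$ is at least $\frac12e^{-t/\trel}$ \cite{LPW}. With Theorem \ref{main} this gives $\tmix\asymp\trel\asymp L^2\log L$. It also shows that the distance at time $2\tmix$ stays bounded away from zero, so there is no cutoff. This completes the proof of Theorem \ref{mainrel}. \qed

\appendix
\section{On the zeros of a bridge}
We first recall some standard estimates; see \cite{LL}. The kernel of simple random walk satisfies, whenever it is positive,
\begin{align}
\sfp_t(w)&\ge ct^{-d/2}e^{-C|w|^2/t},\label{gausslow}\\
\sfp_t(w)&=2\Big(\frac d{2\pi t}\Big)^{d/2}\exp\Big(-\frac{d|w|^2}{2t}+O\Big(\frac1t+\frac{|w|^4}{t^3}\Big)\Big)\qquad(|w|\le ct).\label{lclt}
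\end{align}
Consider a free bridge from $a$ to $b$ with length $m$ and slope $v$. Its steps are exchangeable, so Hoeffding's inequality gives
\begin{equation}\label{hoeff}
\bP\big(|\eta_{y+x}-\eta_y-xv|\ge t\big)\le Ce^{-ct^2/x}.
\end{equation}
If $|v|_1\le1/2$ and $1\le x\le3m/4$, then
\begin{equation}\label{gauss}
\bP(\eta_x=w)\le Cx^{-d/2}e^{-c|w-a-xv|^2/x}.
\end{equation}
This follows from the local limit theorem after tilting the steps to have mean $v$. The tilt does not change the bridge, and the tilted laws form a compact nondegenerate family. Finally, by the asymptotics of the first return time \cite[Appendix A]{G}, a loop of length $m\geq2$ has
\begin{equation}\label{nozero}
\bP(N=0)\asymp(\log m)^{-2}\quad(d=2),\qquad\bP(N=0)\asymp1\quad(d\ge3).
\end{equation}

\begin{lem}\label{zlow}
Let $\lambda<1$ and $d\ge2$. There is $\e>0$ such that, for every bridge of length $m\ge2$, the quantity $z=\bP[\lambda^N]$ satisfies:
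\begin{enumerate}
\item[(a)] $z\ge c/\log^2m$;
\item[(b)] $z\ge\lambda|v|_1$;
\item[(c)] $z\ge c$ if $|a|,|b|\ge m^{1/2-\e}$.
\end{enumerate}
\end{lem}

\begin{proof}
Given the first and last zero, the path between them is a free loop. So \eqref{nozero} gives (a), and also (c) when $d\ge3$.

For (b), choose $\sigma\in\{\pm1\}^d$ with $\sigma\cdot v=|v|_1$. The path $S_x=\sigma\cdot\eta_x$ has exchangeable steps $\pm1$, and $(S_m-S_x)/(m-x)$ is a martingale with mean $|v|_1$. Let $\tau$ be the first interior zero of $\eta$, or $m-1$ if there is none. By the ballot theorem, $S$ never returns to $S_\tau$ with conditional probability $|S_m-S_\tau|/(m-\tau)$. Hence $\bP(N\le1)\ge|v|_1$.

It remains to prove (c) for $d=2$, $|v|_1\le1/2$ and large $m$. Let $N'$ count the zeros in $[1,3m/4]$. By \eqref{gauss},
\[
\bP[N']\le C\sum_{x\le m}\frac1x\,e^{-c(|a|-x|v|)^2/x}\le C+C\log_+\frac{\min\{m,|v|^{-2}\}}{|a|^2}.
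\]
Indeed, the terms with $|a|/2\le x|v|\le2|a|$ have a bounded sum, and the others have $(|a|-x|v|)^2\ge c(|a|^2+x^2|v|^2)$. The same bound holds from the other end. If $|a|^2$ and $|b|^2$ are both at least $\min\{m,|v|^{-2}\}$, then $\bP[N]\le C$, and Jensen's inequality gives $z\ge c$.

Otherwise $|a|,|b|\le2m^{1/2+\e}$, and $\bP[N']\le C+C\e\log m$ with $C$ independent of $\e$. By \eqref{lclt}, a first zero in $[1,m/2]$ is followed on average by at least $c\log m$ zeros in the next $\sqrt m$ steps. So the first half contains a zero with probability at most $C\e+o(1)$, and the same holds for the second half. For small $\e$ this gives $z\ge\bP(N=0)\ge1/2$.
\end{proof}

\end{document}
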